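\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\title{Liftability of threefolds of Fano type in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sX}{\mathcal{X}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notation}{Notation}

\keywords{Threefolds of Fano type; Liftability to the ring of Witt vectors; Quasi-$F$-splitting; K3 surfaces.}
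\subjclass[2020]{Primary 14J45, 14D15; Secondary 14G17, 14E30}

\begin{document}

\begin{abstract}
Using the recent theorems of Liu and Jiang on complements and boundedness, we show that there is an integer $N$ such that every threefold of Fano type in characteristic $p\equiv 1 \pmod N$ lifts modulo $p^2$. We assume neither a Frobenius splitting nor a bound on the singularities. In the same characteristics, every Fano threefold with tame quotient singularities satisfies Akizuki--Nakano vanishing and lifts to characteristic zero with its singularities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. When $p>5$, log del Pezzo surfaces of rank one over $k$ are log liftable over the ring of Witt vectors $W(k)$ \cite{Lac,ABL}, and Nagaoka \cite{Nag} determined the exceptions for $p=5$. The main point is that one bound on $p$ works for an unbounded class of surfaces.

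Much less is known in dimension three. Smooth Fano threefolds lift to $W(k)$, by work of Kawakami and Tanaka \cite{KT1,KT2}. There are also lifting theorems that assume an $F$-splitting or a quasi-$F$-splitting \cite{ST,Pet}. However, Fano varieties with klt singularities can fail to be $F$-split in every characteristic, already in dimension two \cite{CTW2}. Recently Liu and Jiang proved boundedness of complements and of $\epsilon$-lc Fano threefolds in large characteristic, and Jiang proved Kawamata--Viehweg vanishing (see \cite{Jia} and Theorem \ref{thm:LJ}). It follows that $\epsilon$-lc Fano threefolds lift once $p$ is large in terms of $\epsilon$.

In this paper we treat all threefolds of Fano type at once. We use the following terms.

\begin{defn}
\begin{itemize}
\item A scheme or stack over $k$ \emph{lifts modulo $p^2$} if it is the special fiber of a flat scheme or stack over $W_2(k)$.
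\item A \emph{Fano orbifold} is a projective variety $X$ with $-K_X$ ample which is \'etale locally the quotient of a smooth variety by a finite group of order prime to $p$.
\end{itemize}
\end{defn}

We prove two theorems. The first allows arbitrary singularities and Picard rank.

\begin{thm}\label{thm:main}
There is a positive integer $N$ such that, if $p\equiv 1\pmod N$, then every projective threefold of Fano type over $k$ lifts modulo $p^2$.
\end{thm}

By \cite{DI}, smooth threefolds of Fano type in these characteristics therefore satisfy Akizuki--Nakano vanishing and Hodge--de Rham degeneration.

Complex log del Pezzo surfaces are exactly the two-dimensional Fano orbifolds. The second theorem is thus a three-dimensional counterpart of their liftability.

\begin{thm}\label{thm:main2}
For the same $N$, let $p\equiv 1\pmod N$ and let $X$ be a three-dimensional Fano orbifold over $k$. Then we have the following.
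\begin{enumerate}
\item[\textup{(1)}] $H^j(X,(\Omega^i_X\otimes\sO_X(-A))^{**})=0$ for $i+j<3$ and every ample $\Z$-Weil divisor $A$.
\item[\textup{(2)}] $X$ has a flat projective lift over $W(k)$ whose completed local ring at each closed point $x\in X$ is $W(k)[[x_1,x_2,x_3]]^{G_x}$. Here $G_x$ is the local group at $x$, acting by the lift of its linear action over $k$. The generic fiber is a Fano threefold with quotient singularities.
\end{enumerate}
\end{thm}

In particular, the singularities of such an $X$ are feasible in characteristic zero, so the analogue of the pathology (ND) of \cite{Nag} does not occur.

These results fall short of the statement one would like, namely that every threefold of Fano type lifts to $W(k)$ for all large $p$. We obtain a set of primes of positive density, the integer $N$ is not effective, and for general singularities we only lift modulo $p^2$. Remark \ref{rem:congruence} says where the congruence is used.

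We follow the strategy of Cascini, Tanaka and Witaszek for surfaces \cite{CTW}: outside a bounded family, extract a divisor $S$ with coefficient one in a complement, and run a $-(K+S)$-MMP. Two outcomes need new arguments. In the first, $S$ is fibered in quotients of elliptic curves. We then construct a quasi-$F$-splitting from the differential equation of the Hasse invariant. In the second, $S$ is a quotient of a K3 surface, which may be supersingular. Here we do not look for a splitting. We pull the obstruction class back to a cyclic cover, and show that it vanishes if a certain lattice of curves has discriminant prime to $p$. We then bound this discriminant along the MMP.

Section \ref{sec:pre} collects the results we use and settles the bounded case. Section \ref{sec:height} treats complements with a log canonical center of dimension at most one. Section \ref{sec:plt} runs the MMP and treats the outcomes with $K+S\not\equiv0$. Section \ref{sec:K3} treats the K3 case, and Section \ref{sec:main} completes the proofs.

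\begin{notation}
We assume $p>5$ throughout. A \emph{boundary} is a $\Q$-divisor with coefficients in $[0,1]$. A normal projective variety $X$ is \emph{of Fano type} if $(X,\Theta)$ is klt and $-(K_X+\Theta)$ is ample for some boundary $\Theta$. An \emph{$n$-complement} of $X$ is a boundary $B$ with $(X,B)$ lc and $n(K_X+B)\sim0$. We also write:
\begin{itemize}
\item $a(E;X,B)$ for the log discrepancy of a divisor $E$ over $X$;
\item $B_T$ for the different of $B-T$ on (the normalization of) a component $T$ of $\lfloor B\rfloor$;
\item $F$, $\mathsf V$ and $[\,\cdot\,]$ for Frobenius, Verschiebung and the Teichm\"uller lift.
\end{itemize}
\end{notation}

\section{Preliminaries}\label{sec:pre}

\subsection{Threefolds of Fano type}

We use the MMP for threefolds \cite{Bir,BW}. On a $\Q$-factorial threefold of Fano type one can run a terminating MMP for any divisor, and nef divisors are semiample. Being of Fano type is preserved by birational contractions and by dlt modifications of complements. If $Y\dashrightarrow Z$ is such an MMP, then extracting the contracted divisors gives a small $\Q$-factorial modification of $Y$ with a morphism to $Z$.

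A threefold with a klt boundary is Cohen--Macaulay, and so is $\sO(D)$ for every $\Q$-Cartier Weil divisor $D$ on it. The components of the reduced part of a dlt boundary are normal \cite{ABL,BK}. A $\Q$-factorial threefold pair is plt near a boundary component $S$ of coefficient one if the pair induced on the normalization of $S$ is klt \cite[Corollary 1.5]{HW}.

Our main input is the following theorem from the recent preprint \cite{Jia}. Jiang credits earlier work of Jihao Liu for the parts on boundedness and complements that the two works share.

\begin{thm}[{\cite[Theorems 1.1--1.3]{Jia}}]\label{thm:LJ}
There are integers $n_0$ and $p_0$ such that the following hold for $p>p_0$.
\begin{enumerate}
\item[\textup{(1)}] Every threefold of Fano type has an $n_0$-complement.
\item[\textup{(2)}] For each $\epsilon>0$, the threefolds $X$ admitting an $\epsilon$-lc pair $(X,C)$ with $-(K_X+C)$ nef and big are geometric fibers of one projective family over a scheme of finite type over $\Z$.
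\item[\textup{(3)}] Let $X$ be a threefold of Fano type, $(X,\Delta)$ a klt pair, and $D$ a $\Q$-Cartier Weil divisor with $D-(K_X+\Delta)$ nef and big. Then $H^i(X,\sO_X(D))=0$ for $i>0$.
\end{enumerate}
\end{thm}

We fix $n_0$ as above and divisible by $12$. From now on, \emph{bounded} and \emph{$p\gg0$} refer to constants depending only on $n_0$, and we always take $p>p_0$.

By (3), a threefold $Y$ of Fano type has $H^i(Y,\sO_Y)=0$ for $i>0$. Let $f\colon Y\to V$ be a contraction, and let $D$ be a Weil divisor that is $\Q$-linearly equivalent to a pullback from $V$. Applying (3) to $D+f^*H$ with $H$ sufficiently ample gives
\begin{equation}\label{eq:relvan}
R^if_*\sO_Y(D)=0\qquad(i>0).
\end{equation}

\subsection{Obstruction classes and orbifolds}\label{subsec:obs}

The obstruction to lifting a $k$-scheme $X$ modulo $p^2$ is a class $o_X\in\Ext^2(L_{X/k},\sO_X)$, which is functorial in $X$ \cite[III.2]{Ill}. For smooth $X$ it is, up to sign, the class of
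\begin{equation}\label{eq:cartier}
0\to\sO_X\xrightarrow{F}F_*\sO_X\xrightarrow{d}F_*Z^1_X\xrightarrow{C}\Omega^1_X\to0,
\end{equation}
where $Z^1_X$ is the sheaf of closed forms and $C$ is the Cartier operator \cite[\S3]{DI}. The same holds for smooth Deligne--Mumford stacks.

A Fano orbifold $X$ is the coarse space of a smooth tame Deligne--Mumford stack $\sX$, its \emph{canonical stack}, which is isomorphic to $X$ over the smooth locus. Pushforward from $\sX$ to $X$ is exact. A dominant morphism from the spectrum of a discrete valuation ring to $X$ lifts to $\sX$ after a tamely ramified extension.

\subsection{Bounded families}\label{subsec:bounded}

Suppose that a class of varieties occurs among the geometric fibers of a projective family of finite type over $\Z$. By Noetherian induction, a statement about its members for $p\gg0$ reduces to the case where the base is integral and smooth over $\Z$ and the members are dense in it. We may also shrink the base and pass to \'etale covers. Any construction on the geometric generic fiber, such as a log resolution, can therefore be assumed to extend over the base. Finally, every $k$-point of the base lifts to a $W(k)$-point. This is the method of \cite[\S3]{CTW}.

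\begin{prop}\label{prop:klt}
Let $p\gg0$, and let $X$ be a threefold of Fano type with a klt $n_0$-complement $B$. Then $X$ lifts modulo $p^2$. If $X$ is a Fano orbifold, then so does $\sX$.
\end{prop}

\begin{proof}
The pair $(X,B)$ is $\frac1{n_0}$-lc. Averaging $B$ with a log Fano boundary and applying Theorem \ref{thm:LJ} (2), we see that $X$ lies in a bounded family. Hence $X$ lifts to $W(k)$. So does $(T,E)$ for some log resolution $\pi\colon T\to X$ with exceptional divisor $E$.

Let $X$ be a Fano orbifold. Choose an effective exceptional $\Q$-divisor $E'$ with small coefficients such that $-\pi^*K_X-E'$ is ample. Hara's vanishing theorem for liftable pairs \cite[Corollary 3.8]{Har} gives
\[
H^1\bigl(T,\Omega^1_T(\log E)(\lfloor\pi^*K_X\rfloor)\bigr)=0.
\]
The pushforward of this sheaf is $(\Omega^1_X\otimes\omega_X)^{**}$. Indeed, the required bound on poles along a component of $E$ can be checked after a tame extension mapping to $\sX$, and tame extensions preserve the module of logarithmic forms. Thus $H^1(\sX,\Omega^1_\sX\otimes\omega_\sX)=0$. Its dual $H^2(\sX,T_\sX)$ contains the obstruction.
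\end{proof}

\section{Complements of finite height}\label{sec:height}

A scheme $Y$ is \emph{quasi-$F$-split} \cite{Yob} if, for some $n$, there is a $W_n\sO_Y$-linear map $\sigma\colon F_*W_n\sO_Y\to\sO_Y$ such that $\sigma\circ F$ is the projection. The case $n=1$ is an $F$-splitting. The tools of this section come from \cite{Yob,AZ,KTT} and from the Calabi--Yau adjunction of \cite[\S5]{KT3}. Jiang \cite{Jia} also compares Witt cohomology with that of curve strata, in his proof of vanishing.

\begin{lem}[cf.\ \cite{Yob,AZ}]\label{lem:qfs}
Let $Y\dashrightarrow X$ be a birational contraction of normal projective varieties with $Y$ quasi-$F$-split. Then $X$ lifts modulo $p^2$. If $X$ is a Fano orbifold, then so does $\sX$.
\end{lem}

\begin{proof}
The map $\sigma$ is defined on $X$, and on $\sX$, away from codimension two. It extends by normality. Put $\widetilde\sO=W_{n+1}\sO/\mathsf V(\ker\sigma)$. Then $\sigma$ identifies the kernel of $\widetilde\sO\to\sO$ with $\sO$. Since $p=\mathsf VF$, multiplication by $p$ induces the identity from the quotient $\sO$ to this kernel. So $\widetilde\sO$ is a flat lift over $W_2(k)$.
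\end{proof}

Let $Y$ be normal and projective of dimension $d$, and let $B$ be a boundary with $(p-1)(K_Y+B)\sim0$. Write $L=K_Y+B=\frac1{p-1}\dv(u)$, and define a subsheaf of $W_n(k(Y))$ by
\[
\sI_n=\sI_n(Y,B)=\{(f_0,\dots,f_{n-1})\mid \dv(f_i)+p^iL\ge\lfloor B\rfloor\}.
\]
The condition on $f_i$ says that $u^{(p^i-1)/(p-1)}f_i\in\sO_Y(K_Y)$. Hence $\sI_1=\omega_Y$, and there are exact sequences
\begin{equation}\label{eq:V}
0\to\sI_{n-1}\xrightarrow{\mathsf V\circ[u^{-1}]}\sI_n\to\omega_Y\to0.
\end{equation}
The map $\Phi=[u]F$ is an endomorphism of $\sI_n$. Put $H_n(Y)=H^d(Y,\sI_n)$, so that $H_1(Y)=k$.

If $\lfloor B\rfloor=0$, let $\widetilde Y$ be the normalized, possibly disconnected, cover obtained by adjoining $u^{1/(p-1)}$. Multiplication by $[u^{1/(p-1)}]$ identifies $\sI_n$ with an eigensheaf of $W_n\sO_{\widetilde Y}$, and $\Phi$ with $F$.

\begin{defn}
The pair $(Y,B)$ has \emph{finite height} if, for some $n$, the kernel of $\Phi$ on $H_n(Y)$ maps to zero in $H_1(Y)$.
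\end{defn}

\begin{lem}\label{lem:height}
If $(Y,B)$ has finite height, then $Y$ is quasi-$F$-split.
\end{lem}

\begin{proof}
Let $Q$ be the pushout of $F\colon W_n\sO_Y(K_Y)\to F_*W_n\sO_Y(pK_Y)$ along the projection to $\omega_Y$. The kernel of $H^d(\omega_Y)\to H^d(Q)$ is the image of the kernel of $F$ on $H^d(W_n\sO_Y(K_Y))$. It vanishes because $W_n\sO_Y(K_Y)\subset\sI_n$. By duality, $\omega_Y\to Q$ splits. Untwisting over the smooth locus gives a quasi-$F$-splitting, as in \cite[\S3]{KTT}.
\end{proof}

Suppose that $Y$ is Cohen--Macaulay, that $T$ is a normal component of $\lfloor B\rfloor$, and that $B_T$ is a boundary. Choose $K_Y$ so that $u$ is a unit along $T$, and define $\sI_n'$ by replacing $\lfloor B\rfloor$ with $\lfloor B\rfloor-T$. The residue map $\omega_Y(T)\to\omega_T$ is surjective. Therefore restricting each Witt component gives an exact sequence
\[
0\to\sI_n(Y,B)\to\sI_n'\to\sI_n(T,B_T)\to0.
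\]
Its connecting maps
\begin{equation}\label{eq:delta}
\delta_n\colon H_n(T)\to H_n(Y)
\end{equation}
commute with $\Phi$ and with \eqref{eq:V}. The map $\delta_1$ is bijective, so every $\delta_n$ is surjective by induction.

\begin{prop}\label{prop:strata}
Let $(Y,B)$ be a $\Q$-factorial dlt threefold with $Y$ of Fano type and $(p-1)(K_Y+B)\sim0$. Suppose that $(T,B_T)$ is not klt for some component $T$ of $\lfloor B\rfloor$. Then $Y$ is quasi-$F$-split.
\end{prop}

\begin{proof}
The dlt surface $(T,B_T)$ has a smooth curve in $\lfloor B_T\rfloor$. Let $\Gamma$ be this curve if its different is klt. Otherwise, let $\Gamma$ be a point on it with coefficient one. Composing the maps \eqref{eq:delta}, we get surjections $H_n(\Gamma)\to H_n(Y)$. The source has length at most $n$. The target has length $n$, by \eqref{eq:V} and $H^2(Y,\omega_Y)=0$. So these maps are bijective, and it suffices to show that $\Gamma$ has finite height.

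For a point, $\Phi$ is injective on $H_n(\Gamma)=W_n(k)$. For a curve, $H=\varprojlim H_n(\Gamma)$ is a direct summand of $H^1(\widetilde\Gamma,W\sO)$, on which $F$ is injective, and $H_n(\Gamma)=H/\mathsf V^nH$. Take the least $n$ with $FH\not\subset\mathsf V^nH$. The kernel of $F$ on $H_n(\Gamma)$ is then a proper submodule containing the image of $\mathsf VH$. Since $H/\mathsf VH=k$, it equals that image.
\end{proof}

\section{Purely log terminal complements}\label{sec:plt}

In this section and the next, $Y$ is a $\Q$-factorial threefold of Fano type, $B$ is a dlt $n_0$-complement, and $S$ is a component of $\lfloor B\rfloor$ such that $(S,B_S)$ is klt. We keep the letters $S$ and $B$ for their birational transforms.

Run a $-(K_Y+S)$-MMP $Y\dashrightarrow Z$. Since $-(K_Y+S)\sim_\Q B-S\ge0$, it does not contract $S$, and
\[
M=-(K_Z+S)
\]
is semiample. Let $f\colon Z\to V$ be the contraction defined by $M$. The MMP is crepant for $B$. By inversion of adjunction, $(Z,S)$ is plt and $S\subset Z$ is normal. Write $(K_Z+S)|_S=K_S+\Delta$. Then $\Delta\le B_S$, and $(S,B_S)$ is $\frac1{n_0}$-lc. So the coefficients of $\Delta$ have the form $1-1/l$ with $l\le n_0$.

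\begin{lem}\label{lem:image}
If $\dim V<3$, then $S$ dominates $V$. If $\dim V=3$, then $S$ is not $f$-exceptional.
\end{lem}

\begin{proof}
The divisor $-K_Z=S+M$ is big, so $S$ is big on the generic fiber. This proves the first claim. If $f$ were birational and contracted $S$, then $K_Z+S=f^*K_V$ and $V$ would not be klt. But $V$ is of Fano type.
\end{proof}

The next argument is a three-dimensional version of the global $F$-adjunction in \cite[\S2]{CTW}.

\begin{prop}\label{prop:big}
If $\dim V\ge2$ and $p\gg0$, then $Y$ is $F$-split.
\end{prop}

\begin{proof}
By Lemma \ref{lem:image}, $M|_S$ is nef and big. Its ample model is a $\frac1{n_0}$-lc log del Pezzo pair with coefficients in a finite set. Such pairs are bounded over $\Z$ \cite[\S3]{CTW}. Log Fano pairs in characteristic zero have globally $F$-regular type \cite[Theorem 5.1]{SS}. A splitting of a high power of Frobenius extends from a closed fiber to its generizations, by Serre vanishing. By \S\ref{subsec:bounded}, there are therefore $m=p^e-1$ with $m\Delta$ integral and a section $\theta\in H^0(S,mM|_S)$ whose associated map $\varphi_\theta\colon F^e_*\sO_S\to\sO_S$ sends $1$ to $1$.

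It suffices to extend some such $\theta$ to $H^0(Z,mM)=H^0(Y,-m(K_Y+S))$. Indeed, the extension defines a map $F^e_*\sO_Y\to\sO_Y$ restricting to $\varphi_\theta$ at the generic point of $S$. Its value on $1$ is a constant, hence equals $1$.

The divisor $mM$ is Cartier at the codimension one points of $S$, and $mM-S=K_Z+(m+1)M$. As divisorial sheaves on $Z$ are Cohen--Macaulay, we have an exact sequence
\[
0\to\sO_Z(K_Z+(m+1)M)\to\sO_Z(mM)\to\sO_S(mM|_S)\to0.
\]
If $\dim V=3$, the first term has no $H^1$ by Theorem \ref{thm:LJ} (3), and we are done.

Let $\dim V=2$, and put $\mathcal F=f_*\sO_Z(-(m+1)M)$. By \eqref{eq:relvan} and duality,
\[
Rf_*\sO_Z(K_Z+(m+1)M)=R\mathcal Hom(\mathcal F,\omega_V)[-1].
\]
The obstruction to extending $\theta$ thus lies in $\Hom(\mathcal F,\omega_V)$, and can be tested over the generic point of $V$. The generic fiber is a smooth conic, which $S$ meets in a point of degree two. Let $\iota$ be the resulting birational involution of $S$. A logarithmic form on the conic has opposite residues at the two geometric points, and $m$ is even. So the rational sections of $\omega_S^{-m}$ that extend over the generic fiber are exactly the $\iota$-invariant ones.

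A multiple of $M$ is free, so a multiple of $M|_S$ is generated by $\iota$-invariant sections. Hence $\iota$ is crepant for $(S,\Delta)$ and preserves $H^0(S,mM|_S)$. The section $(\theta+\iota^*\theta)/2$ still defines a splitting, and it extends.
\end{proof}

\begin{prop}\label{prop:curve}
If $\dim V=1$, $p\gg0$ and $p\equiv1\pmod{n_0}$, then $Y$ is quasi-$F$-split.
\end{prop}

\begin{proof}
After a small modification of $Y$, we may assume that $Y\to Z$ is a morphism. Let $g\colon Y\to V=\PP^1$ be the composite. On $Z$ we have $B-S=f^*D$ for an effective $\Q$-divisor $D\ne0$. On $Y$ we have $B-S\ge g^*D$, by the negativity lemma. Choose a coordinate $t$ on $V$ such that $D$ has coefficient $d>0$ at $\infty$. We will move this part of the boundary to general fibers.

\textbf{Step 1}: \emph{The generic fiber of $S$.}
For every ample $H$ on $V$, the group $H^1(Z,f^*H-S)$ is dual to $H^2(Z,-M-f^*H)$, which vanishes by \eqref{eq:relvan}. Hence $f_*\sO_S=\sO_V$. The generic fiber $S_\eta$ has genus at most one, so it is smooth. It satisfies $K_{S_\eta}+\Delta_\eta\sim_\Q0$, and $\Delta_\eta=B_S|_{S_\eta}$ has standard coefficients.

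Let $\omega$ be an $n_0$-th root of a rational pluricanonical form on $S$ with divisor $-n_0B_S$, and write $\omega=\omega_E\wedge dt$. Over $\overline{k(t)}$, each component of the corresponding cover of $S_\eta$ is a curve $E$ of genus one, and $\omega_E$ is a nonzero regular form on it.

We claim that $E$ and $\omega_E$ are defined, and $E$ has a point, over an extension of $k(t)$ of bounded degree. If $\Delta_\eta\ne0$, use a point of its support, which has degree at most four. If $\Delta_\eta=0$, then $Z_\eta$ is regular along the big divisor $S_\eta$. Run the MMP from the minimal resolution of $Z_\eta$ \cite{Tan}. It ends with a regular del Pezzo surface, which is smooth for $p\ge11$ \cite{BT}, or with a conic bundle, whose base has a rational point by Tsen's theorem. In both cases the minimal resolution carries a nonzero nef Cartier divisor $A$ with $-K\cdot A\le9$. Then $0<S_\eta\cdot A\le9$, and the claim follows.

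We can thus write
\[
E\colon y^2=x^3+ax+b,\qquad\omega_E=dx/y.
\]
Galois conjugation changes $(E,\omega_E)$ only by multiplying $\omega_E$ by an $n_0$-th root of unity. So $a^{n_0}$, $b^{n_0}$, $a^{(p-1)/4}$, $b^{(p-1)/6}$ and $j=j(E)$ lie in $k(t)$.

\textbf{Step 2}: \emph{Bounds on $a$, $b$ and $d$.}
For a finite place $v$ of $k(t)$, put $\mu_v=\min\{v(a)/4,v(b)/6\}$. Define $\mu_\infty$ in the same way using the coordinate $1/t$, that is, using $t^{-8}a$ and $t^{-12}b$.

Take an extension of bounded degree, with ramification index $e$ and uniformizer $\tau$ over $v$, such that $e\mu_v\in\Z$. Then $E$ has semistable reduction, and
\[
\omega=(\text{unit})\cdot\tau^{e(1-\mu_v)}\,\omega_0\wedge d\tau/\tau,
\]
where $\omega_0$ is a N\'eron differential. All covers involved are tame because $p\gg0$. Hence $1-\mu_v$ is the log canonical threshold of the fiber over $v$ with respect to $(S,B_S)$. This threshold lies in $(0,1]$, and $\mu_v\in\frac1{12n_0}\Z$. Therefore
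\begin{equation}\label{eq:mu}
0\le\mu_v\le1-\frac1{12n_0}.
\end{equation}
It follows that $a^{n_0}$ and $b^{n_0}$ are polynomials of bounded degree, and that $j$ has bounded degree.

It also follows that the fiber components of $S\subset Z$ have multiplicity at most $12n_0$. The nonzero coefficients of $B_S-\Delta=f^*D|_S$ are at least $1/n_0^2$. Thus
\begin{equation}\label{eq:d}
\frac1{12n_0^3}\le d\le\mu_\infty,
\end{equation}
where the second inequality holds because $B_S$ contains $d$ times the fiber over $\infty$.

\textbf{Step 3}: \emph{The Hasse invariant has no long gap.}
Put $R=a^{(p-1)/4}$ if $a\ne0$, and $R=b^{(p-1)/6}$ otherwise. Let $h$ be the Hasse invariant of $(E,\omega_E)$. Recall that $p\equiv1\pmod{12}$. Up to a nonzero constant, $h=R$ if $a=0$, and otherwise
\[
h=R\cdot P(1728/j),\qquad P(z)={}_2F_1\bigl(\tfrac1{12},\tfrac5{12};1;z\bigr).
\]
Here the series is truncated to a polynomial of degree $(p-1)/12$. It has simple roots, and it satisfies the hypergeometric equation modulo $p$ \cite{Igu,KZ}. The values $j=0,1728$ are ordinary.

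Put $G=R$ if $j$ is constant, and $G=h$ otherwise. Then $G$ is a nonzero polynomial with the following two properties.
\begin{enumerate}
\item[(a)] Every root of $G$ has multiplicity less than $p$, and $\deg G\ge p-1$.
\item[(b)] There is a differential operator $\mathcal D$ of order at most two, with polynomial coefficients of bounded degree, whose kernel on $k(t)$ is $G\cdot k(t^p)$.
\end{enumerate}
For (a), regard $G$ as a section of $\sO(2p-2)$. Its order at $v$ is $(p-1)\mu_v$, plus the ramification index of $j$ if $j$ is nonconstant and takes a supersingular value at $v$. By \eqref{eq:mu}, this is less than $p$ for $p\gg0$.

For (b), note that $R'/R$ has bounded degree. This settles the case of constant $j$. Otherwise, pull back the hypergeometric operator by the separable map $1728/j$, conjugate by $R$, and clear denominators. It remains to see that the hypergeometric equation has no solution $y\in k(z)$ outside $P\cdot k(z^p)$. Its exponents at $z=0$ are both zero, so every nonzero solution has order divisible by $p$ there. If $y/P\notin k(z^p)$, subtracting an element of $P\cdot k[z^{\pm p}]$ from $y$ gives a solution of order prime to $p$. This is impossible.

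We claim that
\begin{equation}\label{eq:gap}
G\text{ has a nonzero term of degree in }[(1-d)(p-1),\,p-1].
\end{equation}
If not, write $G=G_1+G_2$ with $\deg G_1<(1-d)(p-1)$ and $t^p\mid G_2$. Both summands are nonzero by (a). By \eqref{eq:d}, the polynomials $\mathcal DG_1$ and $\mathcal DG_2$ have no monomial in common for $p\gg0$. Their sum is zero, so both vanish. By (b), $G_1=Gs^p$ for some $s\in k(t)$. By (a), $s$ is a polynomial. This contradicts $\deg G_1<\deg G$.

\textbf{Step 4}: \emph{A complement of finite height.}
Let $w$ be a general polynomial of degree at most $d(p-1)$. Then
\[
B_w=B+\tfrac1{p-1}\,g^*\dv(w)
\]
is a boundary on $Y$ with $(p-1)(K_Y+B_w)\sim0$. By \eqref{eq:gap}, the coefficient of $t^{p-1}$ in $wG$ is nonzero. By \eqref{eq:d}, the rule $\psi(s\,dt)=s^pwG\,dt$ defines an endomorphism of $\omega_V$. Evaluating on the class of $dt/t$, we see that $\psi$ is nonzero on $H^1(V,\omega_V)$.

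Let $\sI_n=\sI_n(Y,B_w)$. By \eqref{eq:relvan} and duality, $R^2g_*\omega_Y=\omega_V$ and the other direct images of $\omega_Y$ vanish. Hence $H_n(Y)=H^1(V,R^2g_*\sI_n)$, and there is an exact sequence
\begin{equation}\label{eq:R2}
0\to\omega_V\to R^2g_*\sI_2\to\omega_V\to0.
\end{equation}
The construction \eqref{eq:delta}, applied on the generic fiber, identifies the generic stalk of $R^2g_*\sI_n$ with $H^1(S_\eta,\sI_n)$. After a separable extension of $k(t)$, this becomes $H^1(E,W_n\sO_E)$ with its Frobenius. For the boundary $B$, the form $dt$ corresponds to the class dual to $\omega_E$, up to a factor in $\mathbb F_p^\times$. Passing to $B_w$ multiplies $\Phi$ by $[w]$. So $\Phi$ acts on $\omega_V$ by
\[
s\,dt\longmapsto s^pwh\,dt.
\]
If $h\ne0$, this is a nonzero multiple of $\psi$, and $\Phi$ is injective on $H_1(Y)$.

If $h=0$, then $E$ becomes a constant supersingular curve $E_0$ over a separable extension. A constant generator $x_0$ of $H^1(E_0,\sO)$ corresponds to the form $\beta=(wR)^{-1/(p-1)}dt$. For a lift $\tilde x_0\in H^1(E_0,W_2\sO)$, we have $F\tilde x_0=\mathsf V(cx_0)$ with $c\ne0$. Hence
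\[
F([s]\tilde x_0)=\mathsf V(cs^{p^2}x_0).
\]
Since $\psi(s\beta)=s^p\beta$, the map that $\Phi$ induces from the quotient to the subsheaf in \eqref{eq:R2} is $c\psi^2$. It is nonzero on $H^1(V,\omega_V)$. So the kernel of $\Phi$ on $H_2(Y)$ maps to zero in $H_1(Y)$.

In both cases $(Y,B_w)$ has finite height, and Lemma \ref{lem:height} applies.
\end{proof}

\section{Complements of K3 type}\label{sec:K3}

It remains to treat the case $\dim V=0$. We first give a criterion for liftability that involves no splitting. The lattice condition is suggested by the behavior of Chern classes on supersingular K3 surfaces \cite{Ogu}.

\begin{prop}\label{prop:criterion}
Let $X$ be a threefold of Fano type. Let $\pi\colon T\to X$ be a generically finite morphism from a smooth projective threefold, with $k(T)/k(X)$ cyclic of degree $n$ prime to $p$. Let $D\subset T$ be a smooth prime divisor with $H^0(D,\Omega^1_D)=0$. Assume the following.
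\begin{enumerate}
\item[\textup{(1)}] There is a rational $3$-form $\omega$ on $T$ with polar divisor $D$ such that $\omega^n$ descends to $X$ and has no zeros there in codimension one.
\item[\textup{(2)}] $H^1(T,\Omega^1_T)$ is spanned by Chern classes of line bundles.
\item[\textup{(3)}] The image of $\Pic T\to\Pic D$ lies in a lattice $\Lambda\subset\Pic D$ whose discriminant is prime to $p$.
\end{enumerate}
Then $X$ lifts modulo $p^2$. If $X$ is a Fano orbifold, then so does $\sX$.
\end{prop}

\begin{proof}
The sequence \eqref{eq:cartier} for $T$ surjects termwise onto the one for $D$. With $I=\sO_T(-D)$, the kernel is an exact sequence
\begin{equation}\label{eq:rel}
0\to I\to F_*I\to F_*Z^1_{T,D}\xrightarrow{C}\Omega^1_{T,D}\to0,
\end{equation}
where $\Omega^1_{T,D}=\Omega^1_T(\log D)(-D)$.

\textbf{Step 1}: \emph{The connecting map $\partial\colon H^1(\Omega^1_{T,D})\to H^3(I)$ is zero.}
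Since $H^0(\Omega^1_D)=0$, the group $H^1(\Omega^1_{T,D})$ is the kernel of $H^1(\Omega^1_T)\to H^1(\Omega^1_D)$. Cup products of Chern classes are intersection numbers modulo $p$. So $\Lambda\otimes k\to H^1(\Omega^1_D)$ is injective by (3). By (2), $H^1(\Omega^1_{T,D})$ is then spanned by the classes $c_1(L)$ with $L|_D\in p\Lambda$.

For such an $L$, the class $d\log(L)\in H^1(Z^1_T)$ restricts to zero in $H^1(Z^1_D)$. It therefore lifts to $H^1(Z^1_{T,D})$. The Cartier operator fixes $d\log$ forms, so it sends this lift to $c_1(L)$. Thus $C$ is surjective on $H^1$, and $\partial=0$.

\textbf{Step 2}: \emph{The obstruction for $X$.}
Let $\theta$ be a local section of $\omega_X$. By (1), the function $(\theta/\omega)^n$ is regular on $X$, so $\theta/\omega$ is regular on $T$. The form $\theta$ is regular on $T$ because $X$ has a klt boundary. Hence $\theta/\omega$ vanishes along $D$, and we get a map $\omega_X\to\pi_*I$. The induced map
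\begin{equation}\label{eq:inj}
H^3(X,\omega_X)\to H^3(T,I)
\end{equation}
is injective. Indeed, following it by $\omega\colon I\to\omega_T$ and by the trace gives multiplication by $n$.

As $X$ is Cohen--Macaulay, $R\mathcal Hom(\omega_X,\omega_X)=\sO_X$. By duality, $o_X=0$ if and only if the induced map
\[
H^1(X,L_{X/k}\otimes^L\omega_X)\to H^3(X,\omega_X)
\]
is zero. By functoriality, its composite with \eqref{eq:inj} factors through the map $H^1(\Omega^1_T\otimes I)\to H^3(I)$ given by $o_T$. The sequence \eqref{eq:cartier} for $T$, tensored with $I$, maps to \eqref{eq:rel}, and this map is the identity on $I$. So the composite factors through $\partial=0$. Hence $o_X=0$.

\textbf{Step 3}: \emph{The obstruction for $\sX$.}
Tensor \eqref{eq:cartier} for $\sX$ with $\omega_\sX$, and push it forward to an exact sequence on $X$. Divide the outer terms by $\omega$ and the inner terms by $\omega^p$. This is compatible with $F$, $d$ and $C$. We claim that it gives a map to the pushforward of \eqref{eq:rel}.

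It suffices to check this along prime divisors of $T$. After a tame extension mapping to $\sX$, the argument of Step 2 shows that the resulting functions and forms are regular. Over $D$, they are moreover divisible by the uniformizer. As the extension is tame, they are regular on $T$, and they lie in $I$ or $\Omega^1_{T,D}$ along $D$.

By Step 1 and \eqref{eq:inj}, the connecting map $H^1(\sX,\Omega^1_\sX\otimes\omega_\sX)\to H^3(\sX,\omega_\sX)$ vanishes. By Serre duality, this map is the obstruction class of $\sX$.
\end{proof}

We return to the setting of Section \ref{sec:plt}.

\begin{thm}\label{thm:K3}
Suppose that $\dim V=0$ and $p\gg0$. Let $Y\to X$ be a birational morphism to a normal projective variety. Then $X$ lifts modulo $p^2$. If $X$ is a Fano orbifold, then so does $\sX$.
\end{thm}

\begin{proof}
\textbf{Step 1}: \emph{A bounded model.}
On $Z$ we have $B=S$, and $S\sim_\Q-K_Z$ is big. Run an $S$-MMP and replace $Z$ by the ample model of $S$. Now $S$ is ample, $(Z,S)$ is plt and crepant to $(Y,B)$, and $n_0(K_Z+S)\sim0$. So $Z$ is a $\frac1{n_0}$-lc Fano threefold. By Theorem \ref{thm:LJ} (2), the pair $(Z,S)$ lies in a bounded family.

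We apply \S\ref{subsec:bounded}. The geometric generic fiber is again plt with $n_0(K+S)\sim0$, so it has rational singularities. There $S$ is numerically $\Q$-Cartier, as one sees by specializing contracted curves on a log resolution. Hence it is $\Q$-Cartier \cite[\S5]{BdFFU}, and it is ample.

Let $n$ be the order of $K_Z+S$, and let $(\widetilde Z,\widetilde S)$ be the associated cyclic cover. It is plt with $K_{\widetilde Z}+\widetilde S\sim0$. Let $\omega$ be a generating logarithmic $3$-form. In characteristic zero, $\widetilde Z$ is a klt Fano threefold and $\widetilde S$ is a K3 surface with Du Val singularities. We obtain the following data in characteristic zero, and hence in bounded families for $p\gg0$.
\begin{itemize}
\item The terminal model $(S^t,\Delta^t)$ of the klt pair $(S,B_S)$. It is smooth and carries all divisors of log discrepancy at most one.
\item A blown-up K3 surface $D_1$, birational to $\widetilde S$, with a morphism $\rho\colon D_1\to S^t$ that is \'etale outside $\Supp\Delta^t$. The divisor of its regular $2$-form satisfies $0\le K_{D_1}\le c\rho^*\Delta^t$ with $c$ bounded.
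\item A resolution $T\to\widetilde Z$ on which the strict transform $D$ of $\widetilde S$ is smooth and dominates $D_1$.
\end{itemize}
In characteristic zero $H^2(T,\sO_T)=0$ and $H^0(D,\Omega^1_D)=0$. So for $p\gg0$ we still have $H^0(D,\Omega^1_D)=0$, and both $H^1(T,\Omega^1_T)$ and $\Pic(T)_\Q$ are spanned by line bundles defined over the whole family.

\textbf{Step 2}: \emph{A chain of lattices.}
List the varieties met in the two MMPs, including the bases of the flips, as
\[
Z=Z_0,\ Z_1,\ \dots,\ Z_r=Y.
\]
For each $i$, there is either a small morphism $Z_i\to Z_{i+1}$ or a birational morphism $Z_{i+1}\to Z_i$. The normalization of $S\subset Z_i$ has effective different, so $S^t$ dominates it. Thus all the maps $D_1\to Z_i$ are morphisms.

Let $\mathcal C_i$ be the finite set of curves on $D$ at whose generic point at least one of the maps $T\dashrightarrow Z_0,\dots,Z_i$ is not an \'etale morphism. Let $\Lambda_i\subset\Pic D_1$ be the primitive closure of the group generated by the images of $\Pic T$ and $\mathcal C_i$. Each $\Lambda_i$ contains a class of positive square, so it is nondegenerate by the Hodge index theorem. The discriminant of $\Lambda_0$ is bounded.

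We claim that there is a bounded constant $c'$ with the following property. For every $C\in\mathcal C_{i+1}\setminus\mathcal C_i$, regarded as a curve on $D_1$, there is $\ell\in\Lambda_i\otimes\Q$ such that
\begin{equation}\label{eq:num}
\ell^2>0,\qquad(\ell\cdot C)^2\le c'\ell^2,\qquad C^2\ge-c'.
\end{equation}
Note that $T\to Z$ is \'etale at the generic point of $C$. So $C$ maps onto a curve $C_0\subset S$, and $C$ does not lie over $\Supp\Delta^t$.

\emph{Case 1: $Z_i\to Z_{i+1}$ is small.}
Then $D_1\to Z_{i+1}$ contracts $C$. Let $\ell$ be the pullback of a very ample divisor. It is nef and big, and $\ell\cdot C=0$. The corresponding linear system on $T$ has no base curves in $D$ outside $\mathcal C_i$, so $\ell\in\Lambda_i$. The curve $\rho(C)$ has negative square, so $\Delta^t\cdot\rho(C)=-K_{S^t}\cdot\rho(C)\le1$. Hence $K_{D_1}\cdot C\le cn$, and adjunction gives $C^2\ge-2-cn$.

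\emph{Case 2: $Z_{i+1}\to Z_i$ is a morphism.}
Then it has an exceptional divisor $E$ whose center on $Z$ is $C_0$. This $E$ is a divisor on $Y$, and $Z$ and $S$ are smooth at the generic point of $C_0$. It follows that $a(E;Z,S)=1$.

Choose a klt boundary $\Theta$ on $Y$ with $K_Y+\Theta\sim_\Q0$. Its transform on $Z$ is $\lambda S+(1-\lambda)\Gamma$, where $\lambda<1$ and $\Gamma\sim_\Q S$ is effective and does not contain $S$. Since $E$ lies on $Y$,
\[
1\ge a(E;Y,\Theta)=1+(1-\lambda)(\ord_ES-\ord_E\Gamma).
\]
So $\ord_E\Gamma\ge1$, and $(Z,S+\Gamma)$ is not plt at the generic point of $C_0$. By inversion of adjunction, $\Gamma|_S\ge C_0$. Therefore $S\cdot C_0\le S^3$. As $C$ is not exceptional over $S$, it has bounded degree on $D_1$. Thus \eqref{eq:num} holds with $\ell$ the pullback of $S$. This proves the claim.

\textbf{Step 3}: \emph{The discriminant of $\Lambda_r$ is bounded.}
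Add the curves one at a time, taking the primitive closure each time. Let $\Lambda\supset\Lambda_i$ be the current lattice, and let $C$ be as in \eqref{eq:num}. Write $C=C_\Lambda+C_\perp$ with $C_\Lambda\in\Lambda_\Q$ and $C_\perp$ orthogonal to $\Lambda$. The Hodge index theorem gives $C_\Lambda^2\le(\ell\cdot C)^2/\ell^2\le c'$. Hence
\[
-2c'\le C_\perp^2\le0.
\]
If $C_\perp=0$, then $\Lambda$ does not change. Otherwise its rank goes up by one, and the absolute value of its discriminant is multiplied by at most $2c'$. The rank can go up at most $b_2(D_1)$ times. So the discriminant of $\Lambda_r$ is bounded, whatever the length $r$ of the MMP. For $p\gg0$ it is prime to $p$.

\textbf{Step 4}: \emph{Conclusion.}
By principalization and embedded resolution \cite{Cut}, there is a sequence of blow-ups $T'\to T$ with smooth centers such that $T'\to Y$ is a morphism and the strict transform $D'$ of $D$ is smooth. We can take it to be an isomorphism over the generic point of each curve of $D$ outside $\mathcal C_r$.

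By the blow-up formula, $H^1(T',\Omega^1)$ is still spanned by Chern classes. The image of $\Pic T'$ in $\Pic D'$ lies in the orthogonal sum of $\Lambda_r$ and the unimodular lattice spanned by the exceptional curves of $D'\to D_1$. The form $\omega$ has polar divisor $D'$, because $(\widetilde Z,\widetilde S)$ is plt of index one. The divisor of $\omega^n$ on $X$ is $-nB$. So Proposition \ref{prop:criterion} applies to $T'\to X$.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

Choose a multiple $N$ of $n_0$ exceeding all the bounds on $p$ used above, and let $p\equiv1\pmod N$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $X$ be a threefold of Fano type. We show that $X$ lifts modulo $p^2$, and that $\sX$ does too if $X$ is a Fano orbifold.

Take an $n_0$-complement of $X$. If it is klt, apply Proposition \ref{prop:klt}. Otherwise, let $(Y,B)$ be a $\Q$-factorial dlt modification, and let $S$ be a component of $\lfloor B\rfloor$.

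If $(S,B_S)$ is not klt, then $Y$ is quasi-$F$-split by Proposition \ref{prop:strata}. If $(S,B_S)$ is klt, define $V$ as in Section \ref{sec:plt}. When $\dim V\ge1$, the threefold $Y$ is quasi-$F$-split by Propositions \ref{prop:big} and \ref{prop:curve}. In all these cases Lemma \ref{lem:qfs} gives the result. When $\dim V=0$, apply Theorem \ref{thm:K3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
We have just shown that $\sX$ lifts modulo $p^2$, and $p>3$. The Deligne--Illusie--Raynaud theorem for tame stacks \cite[Theorem 2.1]{MO} gives $H^j(\sX,\Omega^i_\sX(-A))=0$ for $i+j<3$. Pushing forward to $X$ proves (1).

Take $A=-K_X$ and $i=j=1$. By duality, $H^2(\sX,T_\sX)=0$. So there is a compatible system of smooth lifts $\sX_m$ over $W_m(k)$. These stacks are tame, so their coarse spaces form a compatible system of flat lifts of $X$. A fixed power of $\omega_{\sX_m}^{-1}$ descends to a compatible system of ample line bundles. Grothendieck's existence theorem now gives a flat projective lift over $W(k)$ with ample anticanonical divisor.

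At a closed point $x$, the completed local ring of the lift is the ring of $G_x$-invariants in $W(k)[[x_1,x_2,x_3]]$. The order of $G_x$ is prime to $p$, so the action can be linearized, and it is the unique lift of the representation over $k$. Every point of the generic fiber specializes to such a point $x$. This proves (2).
\end{proof}

\begin{rem}\label{rem:congruence}
Propositions \ref{prop:klt} and \ref{prop:big} and Theorem \ref{thm:K3} hold for all large $p$. The congruence enters only through Propositions \ref{prop:strata} and \ref{prop:curve}. There it makes the index of the complement divide $p-1$, so that every graded piece of $\sI_n$ is $\omega_Y$. It also makes the curves with $j=0,1728$ ordinary.
\end{rem}

\end{document}
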